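\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[top=2.7cm,bottom=2.7cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\coloneqq}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Qd}{Q_{\mathrm d}}
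\newcommand{\Zd}{Z_{\mathrm d}}
\newcommand{\kd}{\kappa_{\mathrm d}}
\newcommand{\cd}{c_{\mathrm d}}
\newcommand{\law}{\xrightarrow{\ \mathrm{(d)}\ }}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{oquest}[thm]{Open question}

\title{Branching Brownian motion and branching random walks near the critical temperature: universal constants for the overlap and the temperature susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnefont, Pain and Zindy showed that, as the inverse temperature $\beta$ decreases to its critical value $1$, the mean two-temperature overlap of the branching Brownian motion has order $\beta-1$ and its temperature susceptibility has order $(\beta-1)^{-2}$. They asked whether the rescaled quantities converge. We prove that they do, and we compute both limits as explicit integrals. The slope of the overlap does not depend on the second temperature, and we give an equivalent that remains valid uniformly when the second temperature also approaches the critical one. The same constants hold for every non-lattice branching random walk satisfying A\"id\'ekon's integrability conditions. The proofs rest on an exact backward description of the decoration process and on the scaling limit of its size-biased version.
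\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and results}

\subsection{Motivations}

The branching Brownian motion (BBM) and the branching random walk (BRW) are the simplest log-correlated energy landscapes. Since Derrida and Spohn \cite{DS}, they have been known to freeze in the same way as the random energy model (REM) \cite{Der}, whose energies are independent. The extreme values do differ: in the BBM \cite{ABBS,ABK} and in the BRW \cite{Mad}, each point of the Poisson process of the REM is replaced by a cluster, called a \emph{decoration}.

At a single temperature, the decorations have no effect on the law of the Gibbs weights of the clusters. They become visible when two temperatures are used in the same landscape. Pain and Zindy \cite{PZ}, for the two-dimensional discrete Gaussian free field, and Bonnefont \cite{Bon}, for the BBM, proved that they strictly decrease the mean two-temperature overlap.

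Bonnefont, Pain and Zindy \cite{BPZ} then measured this effect near the critical temperature, both for the overlap and for the temperature susceptibility of Sales and Bouchaud \cite{SB}. They found the order of magnitude of these two quantities for the BBM and left the existence of asymptotic equivalents open. They also expected the decorations of general BRWs to behave like that of the BBM. Here we find the equivalents and show that they do not depend on the reproduction law.

\subsection{Definitions and some results}

\paragraph{The model.}
Consider a BRW on $\R$ started from one particle at $0$. A particle $u$ has generation $|u|$ and position $h(u)$, and $u_i$ is its ancestor in generation $i$. Set
\[
X\de\sum_{|u|=1}\e^{h(u)},\qquad \widetilde X\de\sum_{|u|=1}h(u)_-\,\e^{h(u)},
\]
where $x_-\de\max(-x,0)$. \emph{Throughout the paper, the BRW is supercritical and non-lattice, and}
\begin{equation}\label{H}
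\begin{gathered}
\E[X]=1,\qquad \E\Big[\sum_{|u|=1}h(u)\e^{h(u)}\Big]=0,\qquad
\sigma^2\de\E\Big[\sum_{|u|=1}h(u)^2\e^{h(u)}\Big]\in(0,\infty),\\
\E\big[X\log_+^2X+\widetilde X\log_+\widetilde X\big]<\infty .
\end{gathered}
\end{equation}
These are the conditions of A\"id\'ekon \cite{Aid}. The first two place the critical inverse temperature at $1$. Given the others, the last one is necessary and sufficient \cite{Chen} for the limit $D_\infty$ of the derivative martingale $-\sum_{|u|=n}h(u)\e^{h(u)}$ to be non-trivial.

Let $\cX_n\de\sum_{|u|=n}\delta_{h(u)}$ and $a_n\de\frac32\log(n+1)$, and let $\theta_x$ translate a point measure by $x$. Madaule \cite[Theorem 1.1]{Mad} proved that, for some constant $\cd>0$,
\begin{equation}\label{ext}
(\theta_{a_n}\cX_n,D_\infty)\law(\theta_{\log(\cd D_\infty)}\cE,D_\infty),
\qquad \cE\de\sum_{i\ge1}\theta_{\xi_i}\cD_i .
\end{equation}
Here $\xi_1>\xi_2>\cdots$ form a Poisson process with intensity $\e^{-x}\diff x$, the $\cD_i$ are i.i.d.\ copies of a point process $\cD=\sum_k\delta_{d_k}$ whose largest atom is $0$, and $(\xi_i)$, $(\cD_i)$ and $D_\infty$ are independent. The limiting measure is null when $D_\infty=0$.

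The BBM with branching rate $1/2$ and drift $-1$, observed at integer times, satisfies \eqref{H} with $\sigma=1$. In that case $\cD$ is the decoration studied in \cite{BPZ}, so \emph{all our statements include the BBM}.

\paragraph{The two quantities.}
We use the notation of \cite{BPZ}. For $\beta>1$, let $S_\beta\de\sum_k\e^{\beta d_k}$, let $S_{\beta,i}$ be the same sum for $\cD_i$, and set
\[
\Zd(\beta)\de\sum_i\e^{\beta\xi_i}S_{\beta,i},\qquad
\Qd(\beta,\beta')\de\frac{\sum_i\e^{(\beta+\beta')\xi_i}S_{\beta,i}S_{\beta',i}}{\Zd(\beta)\Zd(\beta')}.
\]
Thus $\Qd(\beta,\beta')$ is the probability that two Gibbs samples, taken at inverse temperatures $\beta$ and $\beta'$, lie in the same cluster. For the BBM, it is the limiting mass at $1$ of the overlap distribution \cite{Bon}. The \emph{temperature susceptibility} $\kd(\beta)$ is defined by
\[
\operatorname{Corr}\big(\log\Zd(\beta),\log\Zd(\beta+s)\big)=1-\kd(\beta)s^2+o(s^2),\qquad s\to0 .
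\]
We write $Q$ and $\kappa$ for the same quantities in the REM, where $\cD=\delta_0$. For fixed $\beta'>1$ and $\beta\downarrow1$, Theorems 1.1 and 1.5 of \cite{BPZ} give
\begin{equation}\label{REM}
\E[Q(\beta,\beta')]\sim(\beta-1)\log\frac1{\beta-1},\qquad
(\beta-1)^2\kappa(\beta)\longrightarrow\frac3{2\pi^2}-\frac18 .
\end{equation}
For the BBM, Theorems 1.2 and 1.7 there show that $\E[\Qd(\beta,\beta')]/(\beta-1)$ stays between two unspecified positive constants, which may depend on $\beta'$, and that
\begin{equation}\label{old}
\frac3{2\pi^2}-\frac18<\liminf_{\beta\downarrow1}(\beta-1)^2\kd(\beta)\le\limsup_{\beta\downarrow1}(\beta-1)^2\kd(\beta)\le\frac3{\pi^2}-\frac18 .
\end{equation}

\paragraph{Notation.}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on the reproduction law. Sums over $z$ run over the nonnegative integers. We always write $\ep\de\beta-1$ and $\alpha\de1-1/\beta$.

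\subsection{Main results}

For $t\in(0,\infty]$, define
\[
g(t)\de\int_0^\infty x\,\e^{-x-x^2/(2t)}\diff x,\qquad
g_2(t)\de\int_0^\infty x^2\e^{-x-x^2/(2t)}\diff x .
\]
The function $g$ is increasing, with $g(t)\sim t$ at $0$ and $g(\infty)=1$. Let $\tau$ be the first time at which a standard Brownian motion hits an independent exponential level of mean $1$. Its law is
\begin{equation}\label{tau}
\P(\tau\in\diff t)=\frac{g(t)}{\sqrt{2\pi t^3}}\diff t .
\end{equation}

\paragraph{Near-critical two-temperature overlap.}
For $r>0$ and $b\in[1,\infty]$, set
\[
\Lambda(r)\de\int_0^\infty\frac{\diff x}{(1+x)(1+x/r)}=\frac{r\log r}{r-1},\qquad
\Phi(b)\de\E\Big[\Lambda\Big(\frac{g(b^2\tau)}{g(\tau)}\Big)\Big].
\]
The function $\Phi$ is finite, continuous and increasing on $[1,\infty]$, and $\Phi(1)=1$.

\begin{thm}\label{thm:Q}
We have
\[
\lim_{\beta\downarrow1}\ \sup_{\beta'\ge\beta}\
\bigg|\frac{\E[\Qd(\beta,\beta')]}{\beta-1}-\Phi\Big(\frac{\beta'-1}{\beta-1}\Big)\bigg|=0 .
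\]
In particular, for every fixed $\beta'>1$,
\[
\lim_{\beta\downarrow1}\frac{\E[\Qd(\beta,\beta')]}{\beta-1}=\Phi(\infty)
=\int_0^\infty\frac{g(t)\log(1/g(t))}{1-g(t)}\,\frac{\diff t}{\sqrt{2\pi t^3}} .
\]
\end{thm}

This answers Open question 1.3 of \cite{BPZ}. Numerically, $\Phi(\infty)\approx2.20$, whatever $\beta'$ and the reproduction law. Since $\Qd$ is symmetric, the theorem covers every regime in which at least one temperature approaches the critical one.

\paragraph{Temperature susceptibility.}
The next result answers Open question 1.8 of \cite{BPZ}.

\begin{thm}\label{thm:kappa}
We have
\[
\lim_{\beta\downarrow1}(\beta-1)^2\kd(\beta)
=\frac3{2\pi^2}\int_0^\infty\frac{g_2(t)^2}{g(t)}\,\frac{\diff t}{\sqrt{2\pi t^3}}-\frac18 .
\]
\end{thm}

Numerically, the limit is about $0.087$. The two bounds in \eqref{old} are about $0.027$ and $0.179$, the first being the value for the REM.

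\paragraph{The size-biased decoration.}
Both theorems come from a description of the decorations that carry the mean of $S_\beta$. As in \cite{BPZ}, let $\P_\beta$ be the law of $\cD$ biased by $S_\beta^{1/\beta}$. Set
\[
C_\star\de\frac1{\cd\,\sigma^3}\sqrt{\frac2\pi}.
\]

\begin{thm}\label{thm:deco}
For every $\beta>1$, $\E[S_\beta]<\infty$. As $\beta\downarrow1$, we have $\E[S_\beta]\sim\E[S_\beta^{1/\beta}]\sim C_\star/\ep$ and, under $\P_\beta$,
\[
\Big(\cD,\big(\ep^2S_{1+b\ep}\big)_{b>0}\Big)\law
\bigg(\theta_{-\xi_1}\cE,\Big(C_\star\e^{-\xi_1}\int_0^\infty x\,\e^{-bx-x^2/(2\tau)}\diff x\Big)_{b>0}\bigg)
\]
in the sense of finite-dimensional distributions in $b$, where $\tau$ is independent of $\cE$.
\end{thm}

So, near its tip, one size-biased decoration looks like the \emph{whole} extremal process. This is why $\beta'$ disappears from the slope in Theorem \ref{thm:Q}: at inverse temperature $\beta'$, the large cluster and the rest of the system compete as two independent copies of $\cE$.

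For the BBM, several parts of this picture were known. Cortines, Hartung and Louidor \cite{CHL1,CHL2} found the mean size of the level sets of $\cD$ and the rare event responsible for it. The first-moment asymptotics above were deduced from their work in \cite{BPZ}, and the value of $C_\star$ is due to Mytnik, Roquejoffre and Ryzhik \cite{MRR}. The closest result to Theorem \ref{thm:deco} is that of Hartung, Louidor and Wu \cite{HLW}, who prove that the measures $v\,\P(\cD([-v,0])/(v\e^v)\in\cdot)$ converge as $v\to\infty$. Like ours, their proof uses the joint convergence of the maximum and of the particles at diffusive distance from it. For the overlap we need, in addition, the explicit joint law of several depths and of the tip, as well as a tail bound that is uniform in the two temperatures.

Our arguments use the tree structure, and they leave the following question open.

\begin{oquest}
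Do Theorems \ref{thm:Q} and \ref{thm:kappa} hold, with the same constants, for the two-dimensional discrete Gaussian free field?
\end{oquest}

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the known results that we use and states three propositions on the decoration. From these we deduce Theorem \ref{thm:deco} there, Theorem \ref{thm:Q} in Section \ref{sec:Q} and Theorem \ref{thm:kappa} in Section \ref{sec:kappa}. The three propositions are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The extremal process and the partition functions}

Let $\cM$ be the space of point measures on $\R$ that are finite on each half-line $[x,\infty)$. Convergence in $\cM$ is tested against bounded continuous functions vanishing near $-\infty$. Since $a_n+\max\cX_n$ is tight from above \cite{Aid}, the convergence \eqref{ext} holds in $\cM$. The clusters $\theta_{\xi_i}\cD_i$ form a Poisson process on $\cM$ with intensity
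\[
\mu\de\int_\R\P(\theta_x\cD\in\cdot)\,\e^{-x}\diff x .
\]
Buraczewski, Iksanov and Mallein \cite{BIM} proved that $\E[D_\infty;D_\infty\le x]\sim\log x$ as $x\to\infty$. By Karamata's theorem,
\begin{equation}\label{D}
\E[1-\e^{-\lambda D_\infty}]\sim\lambda\log(1/\lambda),\qquad\lambda\downarrow0 .
\end{equation}

\begin{lem}\label{lem:mu}
Let $F\colon\cM\to[0,1]$ be continuous, with $F(0)=0$. Assume that $F$ depends only on the restriction of its argument to some half-line $[-K,\infty)$. Then
\[
\mu(F)=\lim_{y\to\infty}\lim_{n\to\infty}\frac{\e^y}{\cd y}\,\E[F(\theta_{a_n-y}\cX_n)].
\]
\end{lem}

\begin{proof}
Take the limit in $n$ with \eqref{ext}. Given $D_\infty$, the number of clusters meeting $[-K,\infty)$ is Poisson with mean $\lambda=\cd D_\infty\e^{K-y}$, and it exceeds $1$ with probability at most $(1-\e^{-\lambda})^2$. The conditional mean of $F$ is therefore $(1-\e^{-\lambda})\e^{-K}\mu(F)+O((1-\e^{-\lambda})^2)$. We conclude with \eqref{D} and the identity $(1-\e^{-\lambda})^2=2(1-\e^{-\lambda})-(1-\e^{-2\lambda})$.
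\end{proof}

To treat all temperatures together, define for $\cC\in\cM$ and $\beta\in(1,\infty)$
\[
N_\beta(\cC)\de\Big(1-\frac1\beta\Big)^2\Big(\sum_{x\in\cC}\e^{\beta x}\Big)^{1/\beta},\qquad N_\infty(\cC)\de\e^{\max\cC}.
\]
Then $N_\beta(\theta_x\cC)=\e^xN_\beta(\cC)$. We also adopt the convention $N_1(\cE)\de C_\star$.

Pain \cite[Theorem 1.1 (i), (ii)]{Pain} proved that, if $\gamma_n>1$, $\gamma_n\to1$ and $\sigma^2n(\gamma_n-1)^2\to t\in(0,\infty]$, then
\begin{equation}\label{pain}
n^{3\gamma_n/2}(\gamma_n-1)^2\sum_{|u|=n}\e^{\gamma_nh(u)}\longrightarrow\frac1{\sigma^3}\sqrt{\frac2\pi}\;g(t)\,D_\infty\qquad\text{in probability.}
\end{equation}
For $t<\infty$, his statement involves the Laplace transform of the endpoint of the Brownian meander, which is $\int_0^\infty r\e^{-r^2/2-r\sqrt t}\diff r=g(t)/t$.

\begin{lem}\label{lem:joint}
Let $\gamma_n\in(1,\infty)$ satisfy $\gamma_n\to\gamma_\infty\in[1,\infty]$ and $\sigma^2n(\gamma_n-1)^2\to t\in(0,\infty]$. Then, with $\Delta\de\cd D_\infty$ independent of $\cE$,
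\[
\big(\theta_{a_n}\cX_n,\ \e^{a_n}N_{\gamma_n}(\cX_n)\big)\law\big(\theta_{\log\Delta}\cE,\ \Delta\,g(t)N_{\gamma_\infty}(\cE)\big).
\]
This holds jointly for finitely many such sequences, and also along subsequences of $n$.
\end{lem}

\begin{proof}
If $\gamma_\infty=1$, raising \eqref{pain} to the power $1/\gamma_n$ shows that the second coordinate tends to $\Delta g(t)C_\star$ in probability. We combine this with \eqref{ext}.

If $\gamma_\infty>1$, then $g(t)=1$. Fix $\gamma\in(1,\gamma_\infty)$. For large $n$, the atoms of $\theta_{a_n}\cX_n$ below $-A$ change $\e^{a_n}N_{\gamma_n}(\cX_n)$ by at most $\e^{-A(1-\gamma/\gamma_n)}(\sum_{|u|=n}\e^{\gamma(h(u)+a_n)})^{1/\gamma_n}$. The last sum is tight, by \cite[Theorem 2.3]{Mad} or Lemma \ref{lem:w}. So we may apply \eqref{ext} to the atoms above $-A$ and then let $A\to\infty$.
\end{proof}

\subsection{The decoration}\label{sec:deco}

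\paragraph{A backward description.}
A \emph{block} is a pair $(\zeta,\cL)\in\R\times\cM$ with law given by
\[
\E[f(\zeta,\cL)]=\E\Big[\sum_{|u|=1}\e^{h(u)}f\Big(-h(u),\sum_{|v|=1,\,v\ne u}\delta_{h(v)}\Big)\Big].
\]
Given blocks $(\zeta_k,\cL_k)_{k\ge1}$, set $Y_k\de\zeta_1+\dots+\zeta_k$ and $\overline Y_k\de\max_{0\le i\le k}Y_i$. Attach an independent BRW $\cX^{k,s}$ to each atom $s$ of each $\cL_k$, and define
\[
\cB_r\de\delta_0+\sum_{k=1}^r\sum_{s\in\cL_k}\theta_{Y_k+s}\cX^{k,s}_{k-1},\qquad\cB\de\cB_\infty .
\]
These are the relatives of a particle located at $0$ whose $k$-th ancestor was at $Y_k$.

Under $\P$ the blocks are i.i.d., so $Y$ is a centered walk with variance $\sigma^2$. Let $(T_j,H_j)_{j\ge0}$ be its strict ascending ladder epochs and heights, with $T_0=H_0=0$. Put $\bar h\de\E[H_1]<\infty$ and $U(x)\de\bar h\sum_{j\ge0}\P(H_j\le x)$, so that $U(x)\sim x$. Let $\P^\downarrow$ be the law of the blocks with $Y$ conditioned to stay nonpositive: its density on the first $n$ blocks is $U(-Y_n)\1_{\{\overline Y_n\le0\}}/\bar h$. Under $\P^{(j)}$, the blocks are sampled from $\P$ up to time $T_j$ and are followed by an independent sequence of law $\P^\downarrow$. Finally, let
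\[
\W\de\bar h\sum_{j\ge0}\P^{(j)} .
\]

\begin{prop}\label{prop:palm}
We have $\cB\in\cM$, $\W$-a.e. For every measurable $G\ge0$,
\[
\E\Big[\sum_k\e^{d_k}G(\theta_{-d_k}\cD)\Big]=C_\star\,\W[G(\cB)].
\]
\end{prop}

The point of this formula is that the attached BRWs are not conditioned in any way. It is a backward tree in the sense of Kallenberg \cite{Kal}. For the BBM, related descriptions seen from the highest particle are given in \cite{ABBS,BBCM}. The measure $\W$ is a discrete relative of the penalization measures of \cite{NRY}.

\paragraph{Scaling limit and joint tail.}

\begin{prop}\label{prop:lim}
We have $\E[S_\beta]<\infty$ for all $\beta>1$. As $\beta\downarrow1$,
\begin{equation}\label{mom}
\E[S_\beta]\sim\E[S_\beta^{1/\beta}]\sim\frac{C_\star}\ep,\qquad\E\Big[\sum_kd_k^4\,\e^{\beta d_k}\Big]=O(\ep^{-5}).
\end{equation}
Suppose that, along a sequence, $\beta\downarrow1$ and $\gamma\in(1,\infty)$ satisfies $\gamma\to\gamma_\infty\in[1,\infty]$ and $(\gamma-1)/\ep\to b\in(0,\infty]$. Then, under $\P_\beta$ and with $\tau$ independent of $\cE$,
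\begin{equation}\label{lim}
\big(\cD,N_\gamma(\cD)\big)\law\big(\theta_{-\xi_1}\cE,\ \e^{-\xi_1}g(b^2\tau)N_{\gamma_\infty}(\cE)\big).
\end{equation}
This holds jointly for finitely many such sequences $\gamma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:deco}]
Apply \eqref{lim} with $\gamma=1+b\ep$. It remains to note that $S_\gamma=(N_\gamma(\cD)/(1-1/\gamma)^2)^\gamma$ and $g(b^2t)/b^2=\int_0^\infty x\e^{-bx-x^2/(2t)}\diff x$.
\end{proof}

The last proposition provides the uniform integrability needed for the overlap.

\begin{prop}\label{prop:tail}
For all $\beta,\beta'\in(1,\infty)$ and $K\ge1$,
\[
\E\big[N_\beta(\cD)\wedge K^{-1}N_{\beta'}(\cD)\big]\le C\alpha K^{-1/4}.
\]
\end{prop}

\section{Overlap distribution at two temperatures}\label{sec:Q}

\subsection{Some tools for the proof}

The variable $\Zd(\beta)$ is $(1/\beta)$-stable. More precisely, with $z_\beta\de\Gamma(\alpha)\E[N_\beta(\cD)]$, Lemmas 2.1 and 2.3 and Corollary 2.8 of \cite{BPZ} read
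\begin{equation}\label{stable}
\E\big[\e^{-tN_\beta(\cE)^\beta}\big]=\e^{-z_\beta t^{1/\beta}},\qquad
\E\big[N_\beta(\cE)^{-p}\big]=z_\beta^{-p}\,\frac{\Gamma(1+p)}{\Gamma(1+p/\beta)}\quad(p>-1).
\end{equation}
The function $\beta\mapsto z_\beta$ is positive and continuous. It tends to $1$ at infinity and, by \eqref{mom}, to $C_\star$ at $1$. Therefore
\begin{equation}\label{unif}
\sup_{\beta>1}\E[N_\beta(\cE)^{-p}]<\infty\qquad\text{for every }p>-1 .
\end{equation}
Moreover, $N_\beta(\cE)\to N_\gamma(\cE)$ in probability as $\beta\to\gamma\in[1,\infty]$. For $\gamma=1$ this follows from \eqref{stable}, and for $\gamma>1$ it holds almost surely.

For $\beta\in[1,2]$, $\beta'\in[1,\infty]$ and $r>0$, let
\[
J_{\beta,\beta'}(r)\de\int_0^\infty\frac{\diff x}{(1+x^\beta)(1+(x/r)^{\beta'})},
\]
where $1/(1+(x/r)^\infty)$ means $\1_{\{x<r\}}$. The integrand is at most $(1\wedge\frac1x)(1\wedge\frac rx)$. Hence $J$ is jointly continuous in its three arguments, and
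\begin{equation}\label{J}
J_{\beta,\beta'}(r)\le2+\log_+r .
\end{equation}

\begin{lem}\label{lem:cancel}
Let $\cE'$ be an independent copy of $\cE$. For every $\gamma\in[1,\infty]$ and $r>0$,
\[
\E\big[J_{1,\gamma}\big(rN_\gamma(\cE')/N_\gamma(\cE)\big)\big]=\Lambda(r).
\]
\end{lem}

\begin{proof}
Write $N=N_\gamma(\cE)$ and $N'=N_\gamma(\cE')$. By Fubini's theorem, it suffices to show that $\E[(1+(sN/N')^\gamma)^{-1}]=1/(1+s)$ for $s>0$. For $\gamma=1$, we have $N=N'$. For $\gamma=\infty$, the variables $1/N$ and $1/N'$ are i.i.d.\ exponential. For $\gamma\in(1,\infty)$, we use \eqref{stable} and the substitution $v=z_\gamma t^{1/\gamma}$:
\[
\E\Big[\frac{N'^\gamma}{N'^\gamma+s^\gamma N^\gamma}\Big]
=\int_0^\infty\E\big[N'^\gamma\e^{-tN'^\gamma}\big]\,\e^{-sz_\gamma t^{1/\gamma}}\diff t
=\int_0^\infty\e^{-(1+s)v}\diff v .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Q}}

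Take $\cD$ independent of $\cE$. The Palm formula for the Poisson process of clusters gives, as in \cite[Lemma 3.7]{BPZ},
\[
\E[\Qd(\beta,\beta')]=\E\bigg[\int_0^\infty\frac{\diff x}{(1+x^\beta\Zd(\beta)/S_\beta)(1+x^{\beta'}\Zd(\beta')/S_{\beta'})}\bigg].
\]
We extend $\P_\beta$ so that $\cE$ keeps its original law and is independent of $\cD$. Replacing $x$ by $xN_\beta(\cD)/N_\beta(\cE)$ yields
\begin{equation}\label{Qformula}
\E[\Qd(\beta,\beta')]=\E[N_\beta(\cD)]\ \E_\beta\bigg[\frac{J_{\beta,\beta'}(R)}{N_\beta(\cE)}\bigg],
\qquad R\de\frac{N_{\beta'}(\cD)}{N_\beta(\cD)}\cdot\frac{N_\beta(\cE)}{N_{\beta'}(\cE)} .
\end{equation}
By \eqref{mom}, $\E[N_\beta(\cD)]\sim C_\star\ep$.

\medskip
\emph{Step 1: Uniform integrability.}
For $\beta\in(1,2]$, $\beta'>1$ and $K\ge1$, Proposition \ref{prop:tail} gives
\[
\P_\beta\big(N_{\beta'}(\cD)>KN_\beta(\cD)\big)\le\frac{\E[N_\beta(\cD)\wedge K^{-1}N_{\beta'}(\cD)]}{\E[N_\beta(\cD)]}\le CK^{-1/4}.
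\]
Together with \eqref{unif}, this bounds every moment of $\log_+R$ and of $1/N_\beta(\cE)$. By \eqref{J}, the variable $J_{\beta,\beta'}(R)/N_\beta(\cE)$ is bounded in $L^2(\P_\beta)$, uniformly in $\beta\le2$ and $\beta'$.

\medskip
\emph{Step 2: The limit.}
By compactness and the continuity of $\Phi$, it suffices to consider a sequence of pairs $\beta\le\beta'$ such that $\beta\downarrow1$, $\beta'\to\gamma\in[1,\infty]$ and $(\beta'-1)/\ep\to b\in[1,\infty]$. Apply \eqref{lim} jointly to the sequences $\beta$ and $\beta'$. The factor $\e^{-\xi_1}$ cancels in the ratio, and $N_\beta(\cE)\to C_\star$. Hence
\[
R\law\frac{g(b^2\tau)}{g(\tau)}\cdot\frac{N_\gamma(\cE')}{N_\gamma(\cE)},
\]
with $\tau$, $\cE$ and $\cE'$ independent. By Step 1, \eqref{Qformula} and Lemma \ref{lem:cancel},
\[
\frac{\E[\Qd(\beta,\beta')]}\ep\longrightarrow
\E\bigg[J_{1,\gamma}\Big(\frac{g(b^2\tau)}{g(\tau)}\cdot\frac{N_\gamma(\cE')}{N_\gamma(\cE)}\Big)\bigg]=\Phi(b).
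\]
The integral form of $\Phi(\infty)$ follows from \eqref{tau}.\qed

\section{Temperature susceptibility}\label{sec:kappa}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Proposition 4.5 of \cite{BPZ} applies to any decoration with $\E[S_\beta]<\infty$ for all $\beta>1$. With $S_\beta'\de\sum_kd_k\e^{\beta d_k}$, it states that
\begin{equation}\label{kformula}
\kd(\beta)=\kappa(\beta)+\frac3{\pi^2\beta(\beta+1)}\Var_\beta\Big(\frac1\beta\log S_\beta-\frac{S_\beta'}{S_\beta}\Big),
\end{equation}
where the variance is taken under $\P_\beta$. The variable in this variance, multiplied by $\ep$, is $\alpha\log S_\beta-\ep S_\beta'/S_\beta$.

By Theorem \ref{thm:deco}, $\alpha\log S_\beta\to0$ in $\P_\beta$-probability. Next, $\ep S_\beta'/S_\beta$ is the derivative at $b=1$ of the convex function $b\mapsto\log(\ep^2S_{1+b\ep})$, so it lies between the left and right difference quotients. These converge in law by Theorem \ref{thm:deco}, and the limiting function is differentiable. Letting the increment tend to $0$, we obtain
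\[
-\ep S_\beta'/S_\beta\law g_2(\tau)/g(\tau).
\]

Both terms are bounded in $L^4(\P_\beta)$ as $\beta\downarrow1$. Indeed, $S_\beta\ge1$, so Jensen's inequality and \eqref{mom} give
\[
\E_\beta\big[(\ep S_\beta'/S_\beta)^4\big]\le\frac{\ep^4\,\E[\sum_kd_k^4\e^{\beta d_k}]}{\E[S_\beta^{1/\beta}]}=O(1),\qquad
\E_\beta\big[(\alpha\log S_\beta)^4\big]\le C\,\E_\beta[S_\beta^\alpha]=\frac{C\,\E[S_\beta]}{\E[S_\beta^{1/\beta}]}=O(1).
\]
Hence $\ep^2$ times the variance in \eqref{kformula} tends to $\Var(g_2(\tau)/g(\tau))$. By \eqref{tau} and Fubini's theorem, $\E[g_2(\tau)/g(\tau)]=\int_0^\infty x\e^{-x}\diff x=1$. With \eqref{REM}, we conclude that
\[
\ep^2\kd(\beta)\longrightarrow\frac3{2\pi^2}-\frac18+\frac3{2\pi^2}\bigg(\E\Big[\frac{g_2(\tau)^2}{g(\tau)^2}\Big]-1\bigg).\qedhere
\]
\end{proof}

\appendix
\section{Proof of the results on the decoration}\label{app}

The barrier arguments of Sections \ref{sec:upper} and \ref{sec:palm} are adaptations of those of A\"id\'ekon \cite{Aid}.

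\subsection{Random walk estimates}

Let $V$ be a random walk with steps distributed as $-\zeta$, and let $\overline V_n\de\max_{0\le i\le n}V_i$. The many-to-one lemma \cite{Shi} states that
\[
\E\Big[\sum_{|u|=n}f(h(u_1),\dots,h(u_n))\Big]=\E\big[\e^{-V_n}f(V_1,\dots,V_n)\big].
\]
In particular, $\P(\exists u:h(u)>y)\le\e^{-y}$. For $y,z\ge0$, $n\ge0$ and any interval $I$ of length $1$, we have
\begin{gather}
\P(V_i\le y+a_i\text{ for all }i\le n)\le C(1+y)(n+1)^{-1/2},\label{b1}\\
\P\big(V_i\le y\text{ and }V_{n-i}-V_n\le z+a_i\text{ for all }i\le n/4,\ V_n\in I\big)\le C(1+y)(1+z)\e^{-a_n},\label{b2}\\
\sum_{n\ge0}\P\big(\overline V_n\le y,\ y-V_n\in[z,z+1]\big)\le C(1+y\wedge z).\label{b3}
\end{gather}
The same bounds hold for $Y$. The case $y=0$ of \eqref{b1} is \cite[Theorem 3.2]{PP}. The general case follows by the strong Markov property, because $(a_i)$ is increasing and the walk goes below $-y$ before becoming positive with probability at least $c/(1+y)$. For \eqref{b2}, apply \eqref{b1} to the first quarter and to the reversed last quarter, and use $\sup_I\P(V_m\in I)\le Cm^{-1/2}$ for the middle part. For \eqref{b3}, split the path at its maximum. By duality, the sum is then a convolution of the two ladder renewal measures, and each of these gives bounded mass to unit intervals.

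We also need one exact estimate. Define $\widetilde U$ from $V$ as $U$ was defined from $Y$, so that $\widetilde U(y)\sim y$. Let $x_n\to-\infty$ with $x_n=o(\sqrt n)$, let $k_n\sim n/2$, and let $\varphi\ge0$ be Riemann integrable with compact support. For each $y\ge0$,
\begin{equation}\label{b4}
n^{3/2}\,\E\Big[\varphi(x_n-V_n);\ \overline V_n\le y,\ \max_{k_n\le i\le n}V_i\le x_n\Big]
\longrightarrow\frac1{\sigma^3}\sqrt{\frac2\pi}\ \widetilde U(y)\int_0^\infty\varphi(x)U(x)\diff x .
\end{equation}
For $y=0$, this is \cite[Lemma 2.3]{Aid}, with the constant evaluated by \cite[Lemma 2.1]{AS}. For $y>0$, split at the first time $k\le k_n$ at which the maximum is reached. This time is a strict ladder epoch of height at most $y$, and the expected number of such epochs is $\widetilde U(y)/\widetilde U(0)$. The rest of the path contributes $O(n^{-3/2})$ uniformly in $k$ by \eqref{b2}, and for fixed $k$ it is described by the case $y=0$. Dominated convergence gives \eqref{b4}.

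Finally, let $q(x)\de(1+x_-)\e^x$. This function is nondecreasing and satisfies $q(x+y)\le q(x)q(y)$. For $z\ge0$,
\[
\sum_{|u|=1}q(h(u)-z)\le\Xi_z\de\e^{-z}\big((1+z)X+\widetilde X\big).
\]
The last condition in \eqref{H} implies
\begin{equation}\label{Xi}
\sum_z(1+z)\e^z\,\E\big[(1\wedge\Xi_z)^{5/4}\big]<\infty,\qquad\sum_z\e^z\,\E\big[\Xi_z(1\wedge\Xi_z)\big]<\infty .
\end{equation}
To see this, let $z_1$ be the first integer $z\ge0$ with $\Xi_z\le1$. The sequence $\e^z\Xi_z$ is nondecreasing, and $\Xi_{z_1+i}\le(1+i)\e^{-i}\Xi_{z_1}$. So, before taking expectations, both sums are at most
\[
C(1+z_1)\e^{z_1}\Xi_{z_1}=C(1+z_1)^2X+C(1+z_1)\widetilde X .
\]
Since $z_1\le C\log(\e+X+\widetilde X)$, this is integrable under \eqref{H}; see \cite[Lemma B.1]{Aid}.

\subsection{Uniform upper bounds}\label{sec:upper}

For a nondecreasing function $w\colon\R\to[0,1]$ and integers $n,p\ge0$, set
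\[
\cT_nw(x)\de1-\E\Big[\prod_{|u|=n}\big(1-w(x+h(u))\big)\Big],\qquad
[w]_p\de1+\sum_z(1+z)\,\e^{z-a_p}w(a_p-z).
\]

\begin{lem}\label{lem:T}
For $0\le p\le n$ and $x\in\R$, we have $\cT_nw(x)\le C[w]_p\,q(x-a_n)$ and $\cT_nw(x)\le C[w]_0\,\e^x$.
\end{lem}

\begin{proof}
The second bound follows from $w(x)\le\e[w]_0\e^x$ and $\E[X]=1$. For the first, we may assume $x\le a_n$. Let $y\de a_{n+p}-x\le a_n-x+2$ and
\[
A_i\de\{x+V_l\le a_{n+p-l}\text{ for all }l\le i\}.
\]
Since $a_{m+l}-a_m\le a_l$, the bound \eqref{b2} gives, for $n/2-1\le i\le n$,
\begin{equation}\label{Ai}
\P\big(A_i,\ a_{n+p-i}-x-V_i\in[z,z+1]\big)\le C(1+y)(1+z)\e^{-a_n}.
\end{equation}
The barrier moves by less than $2$ at each step, and $\sum_z(1+z)\P(V_1>z-2)<\infty$. Hence $\P(A_{i-1}\setminus A_i)\le C(1+y)\e^{-a_n}$ for $i\ge n/2$. For $i<n/2$ we use only that these events are disjoint. The probability that some particle crosses the barrier is thus at most
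\[
\sum_{i=1}^n\e^{x-a_{n+p-i}}\,\P(A_{i-1}\setminus A_i)\le C(1+y)\e^{x-a_n}.
\]
By \eqref{Ai}, the particles that never cross it contribute at most $\E[\e^{-V_n}w(x+V_n);A_n]\le C[w]_p(1+y)\e^{x-a_n}$.
\end{proof}

Taking $w=\1_{[0,\infty)}$, we recover the classical bound
\begin{equation}\label{max}
\pi_n(x)\de\P(x+\max\cX_n\ge0)\le Cq(x-a_n).
\end{equation}
For $\beta\in(1,\infty)$, let $w_\beta(x)\de1\wedge(\alpha^2\e^x)^\beta$, and define $b_n\ge a_n$ by $\e^{-b_n}=(1\wedge\alpha^2(n+1))\,\e^{-a_n}$. Since $1-(1\wedge t)\le\e^{-t}$, we have
\begin{equation}\label{wN}
1\wedge N_\beta(\cC)^\beta\le2\Big(1-\prod_{x\in\cC}(1-w_\beta(x))\Big).
\end{equation}

\begin{lem}\label{lem:w}
For all $\beta\in(1,\infty)$, $n\ge0$ and $x\in\R$, we have $\cT_nw_\beta(x)\le Cq(x-b_n)$. In particular, $\E[1\wedge N_\beta(\theta_x\cX_n)^\beta]\le Cq(x-a_n)$.
\end{lem}

\begin{proof}
If $n+1\ge\alpha^{-2}$, apply Lemma \ref{lem:T} with $p=\lfloor\alpha^{-2}\rfloor-1$. Since $1+\alpha\le\beta$, we have $w_\beta(x)\le(\alpha^2\e^x)^{1+\alpha}$. Together with $\e^{a_p}\le\alpha^{-3}$, this gives
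\[
[w_\beta]_p\le1+\alpha^{2-\alpha}\sum_z(1+z)\e^{-\alpha z}\le C .
\]
Otherwise $\e^{-b_n}=\alpha^2(n+1)^{-1/2}$, and we may assume $x\le b_n$. Using a constant barrier at $b_n$ and $w_\beta(x)\le\alpha^2\e^x$, we get $\cT_nw_\beta(x)\le\e^{x-b_n}+\alpha^2\e^x\,\P(\overline V_n\le b_n-x)$. We conclude with \eqref{b1}. The last claim follows from \eqref{wN}.
\end{proof}

\subsection{Joint tail at two temperatures}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $w\de w_\beta$, $w'\de w_{\beta'}(\cdot-\log K)$ and $b_k'\de a_k+\log K$. By Lemma \ref{lem:w}, $\cT_kw\le Cq(\cdot-b_k)$ and $\cT_kw'\le Cq(\cdot-b_k')$. Write $F_w(\cC)\de1-\prod_{x\in\cC}(1-w(x))$. By the definition of $\mu$ and \eqref{wN},
\begin{equation}\label{FF}
\E\big[N_\beta(\cD)\wedge K^{-1}N_{\beta'}(\cD)\big]=\mu(N_\beta\ge1,\ N_{\beta'}\ge K)\le4\mu(F_wF_{w'}).
\end{equation}
Start the BRW at $a_n-y$. Give each particle of generation $n$, located at $x$, a red mark with probability $w(x)$ and, independently, a blue mark with probability $w'(x)$. Let $P_{n,y}$ be the probability that both colors appear. Apply Lemma \ref{lem:mu} to continuous truncations of $w$ and $w'$ that vanish near $-\infty$. By monotone convergence,
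\begin{equation}\label{FF2}
\mu(F_wF_{w'})\le\limsup_{y\to\infty}\limsup_{n\to\infty}\frac{\e^y}{\cd y}P_{n,y}.
\end{equation}

Suppose that both colors appear, and consider a particle of maximal generation $n-k$ whose subtree contains both. Either $k=0$ and it carries both marks, or $k\ge1$ and it has two distinct children, one with a red mark in its subtree and the other with a blue one. Let $\chi_k(x)$ be the probability that a particle of generation $n-k$ located at $x$ has this last property. The function $\chi_k$ is nondecreasing, and
\[
P_{n,y}\le\sum_{k=0}^n\cT_{n-k}\chi_k(a_n-y).
\]

Let $k\ge1$. Given the positions of the children, let $\Sigma$ and $\Sigma'$ be the sums of their probabilities of producing a red and a blue mark, respectively. Distinct children evolve independently, so the property has conditional probability at most $\min(1,\Sigma,\Sigma',\Sigma\Sigma')=(1\wedge\Sigma)(1\wedge\Sigma')$. Put $\bar b_k\de b_k\vee b_k'$. The sequences $(b_k)$ and $(b_k')$ have uniformly bounded increments, so
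\[
\chi_k(\bar b_k-z)\le C\,\E\big[(1\wedge\Xi_z)(1\wedge\e^{|b_k-b_k'|}\Xi_z)\big]\le C\e^{|b_k-b_k'|/4}\,\E\big[(1\wedge\Xi_z)^{5/4}\big].
\]
For $k=0$, the same bound holds with $q(-z)$ in place of $\Xi_z$. By \eqref{Xi},
\[
\e^{-\bar b_k}\,[\chi_k(\bar b_k+\cdot)]_0\le C\eta_k,\qquad\text{where }\eta_k\de\e^{-\frac34b_k-\frac14b_k'} .
\]
The two bounds of Lemma \ref{lem:T} now give
\[
P_{n,y}\le C\e^{-y}\sum_{k=0}^n\eta_k\e^{a_n}\min\Big\{1,\ \big(1+(y+\bar b_k+a_{n-k}-a_n)_+\big)\e^{-a_{n-k}}\Big\}.
\]
The terms with $k\le n/2$ sum to at most $C\sum_k\eta_k(1+y+\bar b_k)$, and $\sum_k\eta_k\bar b_k<\infty$. For $k>n/2$, both $\eta_k\e^{a_n}$ and $\bar b_k-a_n$ are bounded above by a constant depending on $\beta$ and $K$. Up to such a constant, these terms sum to at most $\sum_j\min\{1,(1+y+a_j)\e^{-a_j}\}$, which is $o(y)$. Therefore \eqref{FF2} yields
\[
\mu(F_wF_{w'})\le C\sum_{k\ge0}\eta_k=CK^{-1/4}\sum_{k\ge1}k^{-3/2}(1\wedge\alpha^2k)^{3/4}\le C\alpha K^{-1/4}.
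\]
With \eqref{FF}, this proves the proposition.
\end{proof}

\subsection{The backward tree seen from its highest ancestor}

We realize all the laws $\P^{(j)}$ on one probability space. Let $(\zeta_i,\cL_i)_{i\ge1}$ have law $\P^\downarrow$. To its left, concatenate i.i.d.\ copies of the string formed by the first $T_1$ blocks under $\P$, the first copy ending at index $0$. Define $(\widehat Y_i)_{i\in\Z}$ by $\widehat Y_0=0$ and $\widehat Y_i-\widehat Y_{i-1}=\zeta_i$. Then $\widehat Y_i\le0$ for all $i$.

On this space, let $T_j$ be the total length of the first $j$ strings and $H_j\de-\widehat Y_{-T_j}$. The blocks of index larger than $-T_j$ have law $\P^{(j)}$. The corresponding measure $\cB$ is $\theta_{H_j}\cA_{T_j}$, where
\[
\cA_n\de\delta_{\widehat Y_{-n}}+\sum_{i>-n}\ \sum_{s\in\cL_i}\theta_{\widehat Y_i+s}\cX^{i,s}_{n+i-1}.
\]

\begin{lem}\label{lem:sum}
Almost surely, $|\widehat Y_i|\ge10\log|i|$ for all large $|i|$, and
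\[
\sum_{i\in\Z}(2+|i|)^{3/2}\sum_{s\in\cL_i}q(\widehat Y_i+s)<\infty .
\]
\end{lem}

\begin{proof}
Let $(W_m)_{m\ge0}$ be either $(\widehat Y_m)$ or $(\widehat Y_{-m})$. We claim that the first $m$ blocks on the corresponding side have a density, with respect to i.i.d.\ blocks, bounded by
\begin{equation}\label{dens}
C(1+|W_m|)\,\1_{\{W_1,\dots,W_m\le0\}} .
\end{equation}
On the right, this follows from the definition of $\P^\downarrow$. On the left, we are in the setting of Tanaka's construction \cite{Tan}. Suppose that the string containing the $m$-th block has exactly $p$ further blocks to the left. The strings are exchangeable, so on this event the $m+p$ blocks, read from left to right, are distributed as i.i.d.\ blocks restricted to the event that $T_1>p$ and $m+p$ is a ladder epoch. Summing over $p$, the density is
\[
\1_{\{W_1,\dots,W_m<0\}}\sum_{p\ge0}\P(\overline Y_p\le0,\ Y_p>x)\Big|_{x=W_m},
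\]
and \eqref{b3} gives \eqref{dens}.

By \eqref{dens} and \eqref{b2}, $\P(|W_m|\le10\log m)\le C(1+\log m)^3m^{-3/2}$. The Borel--Cantelli lemma gives the first assertion.

For a block, let $\ell\de1+|\zeta|+\log_+\sum_{s\in\cL}q(s)$. For the unconditioned law of a block,
\[
\E[\ell^2]\le C\big(1+\E[X\log_+^2(X+\widetilde X)]\big)<\infty .
\]
Suppose that the $m$-th block on a given side has index $i$ and that $|\widehat Y_i|<2\ell_i$. Then $|W_{m-1}|$ and $|W_m|$ are at most $3\ell_i$. By \eqref{dens} and \eqref{b3}, the probabilities of these events sum to at most $C\E[\ell^2]$. Hence $\ell_i\le|\widehat Y_i|/2$ for all large $|i|$. For large $|i|$ we thus have
\[
\sum_{s\in\cL_i}q(\widehat Y_i+s)\le q(\widehat Y_i)\e^{\ell_i}\le C\e^{-|\widehat Y_i|/3}\le C|i|^{-10/3}.\qedhere
\]
\end{proof}

By \eqref{max}, Lemma \ref{lem:sum} and the Borel--Cantelli lemma, only finitely many terms of $\cA_n$ charge a given half-line $[x,\infty)$. Thus $\cA_n\in\cM$ a.s., and $\cB\in\cM$ $\W$-a.e.

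\begin{lem}\label{lem:A}
For almost every realization of the blocks, the following holds conditionally on them. The variable
\[
\Delta^*\de\cd\sum_{i\in\Z}\sum_{s\in\cL_i}\e^{\widehat Y_i+s}D^{i,s}_\infty
\]
is a.s.\ in $(0,\infty)$, and Lemma \ref{lem:joint} holds with $(\cA_n,\Delta^*)$ in place of $(\cX_n,\Delta)$.
\end{lem}

\begin{proof}
Fix blocks that satisfy the conclusions of Lemma \ref{lem:sum} and such that infinitely many $\cL_i$ are nonempty. The latter holds a.s., because the leftmost blocks of the strings are i.i.d.\ and unconditioned. Then $\Delta^*>0$ a.s. By \eqref{D}, $\E[1\wedge\e^xD_\infty]\le Cq(x)$, so $\Delta^*<\infty$ a.s.

First keep only finitely many pairs $(i,s)$. Their BRWs are independent and have ages $n+O(1)$, so Lemma \ref{lem:joint} applies to each of them. The value of $N_\gamma$ on a sum of measures is the $\ell^\gamma$ norm of the individual values, and this norm is continuous in $\gamma\in[1,\infty]$. Moreover, for independent copies $\cE_v$ of $\cE$ and constants $\Delta_v\ge0$, the superposition property of Poisson processes gives a copy $\cE$ such that
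\[
\sum_v\theta_{\log\Delta_v}\cE_v=\theta_{\log\sum_v\Delta_v}\cE,\qquad
\big\|(\Delta_vN_\gamma(\cE_v))_v\big\|_{\ell^\gamma}=\Big(\sum_v\Delta_v\Big)N_\gamma(\cE).
\]
The second identity also holds for $\gamma=1$, by our convention. This proves the result for finite sums.

It remains to bound the other terms. We have $\widehat Y_{-n}+a_n\to-\infty$, so the single atom is negligible. For $i>-n$, we have $\e^{a_n-a_{n+i-1}}\le(2+|i|)^{3/2}$. Let $\cA_n'$ be the sum of the omitted BRW terms, and let $\delta\in(0,1)$. By Lemma \ref{lem:w} and the additivity of $N_\gamma^\gamma$,
\[
\P\big(\e^{a_n}N_\gamma(\cA_n')\ge\delta\ \big|\ \text{blocks}\big)\le\frac C\delta\sum_{(i,s)\text{ omitted}}(2+|i|)^{3/2}q(\widehat Y_i+s),
\]
uniformly in $n$ and $\gamma\in(1,\infty)$. By \eqref{max}, the same holds for $\gamma=\infty$, which controls the point measure itself. The right-hand side tends to $0$ as the finite set grows. Since $N_\gamma$ is monotone and subadditive, the result follows.
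\end{proof}

\subsection{Proof of the backward description}\label{sec:palm}

For a nonnegative function $\Psi$ of the first $r$ blocks and of their attached BRWs, and for $x\ge0$, we have
\begin{equation}\label{W}
\W\big[\Psi;\ \sup Y\le x\big]=\E\big[\Psi\,U(x-Y_r);\ \overline Y_r\le x\big].
\end{equation}
Indeed, given the first $r$ blocks, the only index $j$ with $T_j\le r$ that contributes to $\W$ is the largest one, and it has weight $U(\overline Y_r-Y_r)$. The indices with $T_j>r$ and $H_j\le x$ have total weight $U(x-Y_r)-U(\overline Y_r-Y_r)$.

For $|u|=n\ge r$, let $\cB_r(u)$ be the sum of $\delta_{h(v)-h(u)}$ over all $|v|=n$ with $v_{n-r}=u_{n-r}$. The spinal decomposition \cite{Shi}, read backward, states that
\begin{equation}\label{spine}
\E\Big[\sum_{|u|=n}\e^{h(u)}\Psi\big((h(u_{n-k})-h(u))_{k\le n},\cB_r(u)\big)\Big]=\E\big[\Psi\big((Y_k)_{k\le n},\cB_r\big)\big].
\end{equation}

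\begin{proof}[Proof of Proposition \ref{prop:palm}]
Let $\phi\ge\1_{[-1,1]}$ be continuous and supported in some interval $[-K,K]$. It suffices to treat $G(\cC)=\exp(-\int\phi\diff\cC)$ and to show that the two sides are equal and finite. Indeed, after weighting by one such $G$, the two measures on $\cM$ are then finite and have the same Laplace functional.

Fix a nonzero continuous function $f$ with $0\le f\le\1_{[0,1]}$, and let $\tilde f(x)\de\e^{-x}f(x)$. The functional $F(\cC)\de\sum_{x\in\cC}f(x)G(\theta_{-x}\cC)$ is at most $\cC([0,1])\e^{-\cC([0,1])}\le1$, so Lemma \ref{lem:mu} applies to it. Moreover,
\begin{equation}\label{muF}
\mu(F)=\E\Big[\sum_k\e^{d_k}G(\theta_{-d_k}\cD)\Big]\int\tilde f(x)\diff x .
\end{equation}

In the rest of the proof, the BRW starts at $a_n-y$, and we write $F$ for $F(\cX_n)$. Fix $L\ge1$ and $r\ge1$, and let $n$ be large. Call a particle \emph{good} if its ancestral path stays at or below $a_n$, and stays at or below $L$ from generation $n/2$ onward. Define
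\[
F^{r,L}\de\sum_{|u|=n,\ u\text{ good}}f(h(u))\,G(\cB_r(u)).
\]
Let $B$ be the event that some particle of generation $n$ in $[0,1]$ is not good. Let $\nu_k$ count the good particles $u$ of generation $n$ in $[0,1]$ for which some $|v|=n$ with $h(v)\ge-K$ has its last common ancestor with $u$ in generation $n-k$. Since $G$ is nonincreasing,
\begin{equation}\label{sandwich}
F^{r,L}-\sum_{k>r}\nu_k\le F\le F^{r,L}+\1_B .
\end{equation}
For a quantity $x$ depending on $n$ and $y$, write $\langle x\rangle\de\limsup_{y\to\infty}\limsup_{n\to\infty}\e^yx/(\cd y)$.

\medskip
\emph{Step 1: The main term.}
Apply \eqref{spine}, and condition on the first $r$ blocks and on $\cB_r$. To the remaining $n-r$ steps, apply \eqref{b4} with second barrier $L-a_n+y$ and
\[
\varphi(x)=\tilde f(L-x-Y_r)\,\1_{\{\overline Y_r\le x+Y_r\}} .
\]
By \eqref{b2}, the rescaled conditional expectations are dominated by a multiple of $1+L+|Y_r|$. Using $\widetilde U(y)\sim y$ and \eqref{W}, we get
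\begin{equation}\label{main}
\lim_{y\to\infty}\lim_{n\to\infty}\frac{\e^y}{\cd y}\E[F^{r,L}]=C_\star\int\tilde f(x)\,\W\big[G(\cB_r);\ \sup Y\le L-x\big]\diff x .
\end{equation}

\medskip
\emph{Step 2: $\langle\P(B)\rangle\to0$ as $L\to\infty$.}
The level $a_n$ is exceeded with probability at most $\e^{-y}$. For $k\le n/2$, let $\rho_k$ be the probability that the walk $a_n-y+V$ first violates the second constraint at time $n-k$, without having exceeded $a_n$. By the many-to-one lemma and \eqref{max},
\[
\P(B)\le\e^{-y}+\e^{a_n-y}\sum_{k\le n/2}\rho_k\sup_{x>L}\e^{-x}\pi_k(x),
\qquad\sup_{x>L}\e^{-x}\pi_k(x)\le\e^{-L}\wedge C(1+a_k)\e^{-a_k}.
\]
For $k\le n/4$, we have $\rho_k\le C(1+y)\e^{-a_n}$ by \eqref{b2}, as in the proof of Lemma \ref{lem:T}. Also $\sum_k\rho_k\le C(1+y)n^{-1/2}$ by \eqref{b1}, so the terms with $k>n/4$ vanish as $n\to\infty$. Thus
\[
\langle\P(B)\rangle\le C\sum_{k\ge0}\big(\e^{-L}\wedge(1+a_k)\e^{-a_k}\big),
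\]
which tends to $0$ as $L\to\infty$.

\medskip
\emph{Step 3: For fixed $L$, $\langle\sum_{k>r}\E[\nu_k]\rangle\to0$ as $r\to\infty$.}
In this step, constants may depend on $K$ and $L$. Let $m_k(x)$ be the expected number of good descendants in $[0,1]$, at generation $n$, of a particle of generation $n-k$ located at $x$ whose parent is good. Distinct children evolve independently, so a good particle of generation $n-k$ located at $x$ contributes to $\E[\nu_k]$ at most
\begin{equation}\label{contrib}
\E\Big[\sum_{s\in\cX}m_{k-1}(x+s)\,\Big(1\wedge\sum_{s\in\cX}\pi_{k-1}(x+s+K)\Big)\Big],
\end{equation}
where $\cX$ denotes the displacements of its children.

Let $k>n/4$. By \eqref{b2} and \eqref{max}, both $m_{k-1}$ and $\pi_{k-1}(\cdot+K)$ are at most $Cq(\cdot-a_n)$. So \eqref{contrib} is at most $C\E[\Xi_z(1\wedge\Xi_z)]$ when $a_n-x\in[z,z+1]$. By \eqref{b3}, the expected number of good particles in this window, over all generations, is at most $C(1+y\wedge z)\e^{z-y}$. Hence
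\[
\sum_{k>n/4}\E[\nu_k]\le C\e^{-y}\sum_z(1+y\wedge z)\,\e^z\,\E[\Xi_z(1\wedge\Xi_z)].
\]
This is $o(y\e^{-y})$, by \eqref{Xi} and dominated convergence.

Now let $r<k\le n/4$. By \eqref{b2}, the expected number of good particles of generation $n-k$ with $L-x\in[z,z+1]$ is at most $C(1+y)(1+z)\e^{z-y}$. By \eqref{b3},
\[
\sum_{k\le n/4}\ \sup_{[x-1,x]}m_k\le\e^x\sum_k\P\big(\overline V_k\le L-x+1,\ x+V_k\in[0,2]\big)\le C\e^x .
\]
By \eqref{max}, $\pi_{k-1}(\cdot+K)\le Cq(-a_r)\,q$. Inserting these three bounds in \eqref{contrib} gives
\[
\sum_{r<k\le n/4}\E[\nu_k]\le C(1+y)\e^{-y}\sum_z(1+z)\,\E\big[X\big(1\wedge q(-a_r)\Xi_z\big)\big].
\]
Since $(1+z)X\le\e^z\Xi_z$, the last sum tends to $0$ as $r\to\infty$, again by \eqref{Xi} and dominated convergence.

\medskip
\emph{Step 4: Conclusion.}
By Lemma \ref{lem:mu} and \eqref{sandwich}, the difference between $\mu(F)$ and the right-hand side of \eqref{main} is at most $\langle\P(B)\rangle+\langle\sum_{k>r}\E[\nu_k]\rangle$ in absolute value. Let $r\to\infty$, noting that $\W(\sup Y\le L)=U(L)<\infty$, and then let $L\to\infty$. We obtain $\mu(F)=C_\star\W[G(\cB)]\int\tilde f$. This quantity is finite, and \eqref{muF} completes the proof.
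\end{proof}

\subsection{Proof of the scaling limit}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
Let $M\de\max\cB\ge0$. The largest atom of $\theta_{-d_k}\cD$ is $-d_k$. So Proposition \ref{prop:palm} gives, for $\Psi\ge0$,
\begin{equation}\label{bias}
\E\Big[\sum_k\e^{\beta d_k}\Psi(\cD,-d_k)\Big]=C_\star\bar h\sum_{j\ge0}\E^{(j)}\big[\e^{-\ep M}\Psi(\theta_{-M}\cB,M)\big].
\end{equation}

\emph{Step 1: Domination.}
We show that
\begin{equation}\label{dom}
\P^{(j)}(M\le cj)\le C\e^{-cj}.
\end{equation}
By \eqref{ext}, we can choose $K$ such that $\inf_n\P(\max\cX_n\ge-a_n-K)>0$ and $\P(\zeta+\max\cL\ge-K)>0$. For $l<j$, the block $T_l+1$ is unconditioned and independent of the earlier blocks. Given these and their attached BRWs, it produces an atom of $\cB$ in $[H_l-a_{T_l}-2K,\infty)$ with probability bounded below. Outside an event of probability $C\e^{-cj}$, this happens for some $l\in[j/2,j)$.

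We also have $H_{\lceil j/2\rceil}\ge\bar hj/4$ and $a_{T_j}\le\bar hj/8$ outside an event of probability $C\e^{-cj}$. The first fact is Chernoff's bound for sums of nonnegative variables. The second follows from $\P(T_j>t)\le j\P(T_1>t/j)\le Cj^{3/2}t^{-1/2}$. This proves \eqref{dom}.

It follows that $\W(M\le x)\le C(1+x)$. By \eqref{bias}, $\E[S_\beta]<\infty$ for all $\beta>1$, and the fourth-moment bound in \eqref{mom} holds.

\medskip
\emph{Step 2: The law biased by $S_\beta$.}
Let $\Psi$ be bounded and continuous. We write the proof for one sequence $\gamma$; it is the same for several. For $x>0$, put $j\de\lfloor x/(\bar h\ep)\rfloor$. By \eqref{bias},
\[
\frac\ep{C_\star}\,\E\big[S_\beta\Psi(\cD,N_\gamma(\cD))\big]=\int_0^\infty\E^{(j)}[\Theta]\diff x,
\qquad\Theta\de\e^{-\ep M}\Psi\big(\theta_{-M}\cB,\e^{-M}N_\gamma(\cB)\big).
\]
For $\ep\le1$, the integrand is bounded by $C\|\Psi\|_\infty\e^{-cx}$, by \eqref{dom}.

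Fix $x$, and use the realization $\cB=\theta_{H_j}\cA_{T_j}$. By the law of large numbers, $\ep H_j\to x$ a.s. By Donsker's theorem, $t_\ep\de\sigma^2\ep^2T_j$ then converges in law to the hitting time $\tau_x$ of $x$ by a standard Brownian motion. Define the bounded continuous function
\[
\psi(t)\de\E\big[\Psi\big(\theta_{-\xi_1}\cE,\ \e^{-\xi_1}g(b^2t)N_{\gamma_\infty}(\cE)\big)\big],\qquad t\in(0,\infty).
\]
Fix blocks for which Lemma \ref{lem:A} holds and $\ep H_j\to x$. Consider any subsequence along which $t_\ep\to t\in(0,\infty)$. Then $\sigma^2T_j(\gamma-1)^2\to b^2t$, and we apply Lemma \ref{lem:A} with $n=T_j$. It shows that $M-H_j+a_{T_j}$ converges in law to $\log\Delta^*+\xi_1$. In particular, $\ep M\to x$ in probability. The factor $\Delta^*$ cancels in $\theta_{-M}\cB$ and in $\e^{-M}N_\gamma(\cB)$, so
\[
\E[\Theta\mid\text{blocks}]\longrightarrow\e^{-x}\psi(t).
\]
The subsequence was arbitrary. Hence, for every compact set $I\subset(0,\infty)$,
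\[
\big(\E[\Theta\mid\text{blocks}]-\e^{-x}\psi(t_\ep)\big)\1_{\{t_\ep\in I\}}\longrightarrow0\qquad\text{a.s.}
\]
Since $t_\ep\to\tau_x\in(0,\infty)$ in law, we get $\E^{(j)}[\Theta]\to\e^{-x}\E[\psi(\tau_x)]$. By dominated convergence,
\[
\frac\ep{C_\star}\,\E\big[S_\beta\Psi(\cD,N_\gamma(\cD))\big]\longrightarrow\int_0^\infty\e^{-x}\,\E[\psi(\tau_x)]\diff x=\E[\psi(\tau)].
\]
This proves that $\E[S_\beta]\sim C_\star/\ep$, and that \eqref{lim} holds under the law of $\cD$ biased by $S_\beta$.

\medskip
\emph{Step 3: The law $\P_\beta$.}
We have $S_\beta^{1/\beta}=S_\beta\cdot S_\beta^{-\alpha}$, where $S_\beta^{-\alpha}=(N_\beta(\cD)/\alpha^2)^{-\ep}\le1$. By Step 2 with $\gamma=\beta$, this factor tends to $1$ in probability under the law biased by $S_\beta$. Therefore $\E[S_\beta^{1/\beta}]\sim\E[S_\beta]$, and the total variation distance between the two biased laws tends to $0$.
\end{proof}

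\end{document}
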